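\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Ob}{\mathbf{O}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Ns}{\mathsf{N}}
\newcommand{\Us}{\mathsf{U}}
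\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\st}{\beta^\star}
\newcommand{\hb}{\hat\beta}
\newcommand{\adj}{\widehat{\mathsf{adj}}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\nav}[1]{\|#1\|_{\mathrm{av}}}
\newcommand{\toW}{\stackrel{W_2}{\to}}

\title{Spectrum-Aware Debiasing without State Evolution:\\ A Short Proof by Gaussian Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Sur showed that, under a right-rotationally invariant design, a convex penalized least squares estimator can be debiased by one gradient step whose length is computed from the spectrum of the design. Their proof of asymptotic normality establishes a state evolution theorem for vector approximate message passing and then shows that the iterates are Cauchy. We give a short proof that needs neither step. It yields the full theorem, with almost sure convergence in Wasserstein-2 distance, the data-driven step length and the data-driven variance estimate. We draw the Gaussian error first and build the Haar matrix around it, by matching Brownian increments with martingale increments. The main tools are a law of large numbers for independent coordinates, Gaussian integration by parts, the Gaussian Poincar\'e inequality and the uniqueness of Haar measure.
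\end{abstract}

\section{Introduction}

Penalized least squares estimators are biased, and the bias has to be removed before they can be used for tests or confidence intervals. Consider the linear model $y=\X\st+\varepsilon$ with $\X\in\R^{n\times p}$, and let $\hb$ minimize
\begin{equation}\label{eq:loss}
\cL(\beta)=\frac12\|y-\X\beta\|^2+\sum_{j=1}^p h(\beta_j)
\end{equation}
for a convex penalty $h$. We study the corrected estimator
\begin{equation}\label{eq:debiased}
\hb^u=\hb+\adj^{-1}\hat g,\qquad \hat g=\X^\top(y-\X\hb),
\end{equation}
where $\adj>0$ is a data-dependent scalar. Corrections of this kind go back to \cite{ZZ,vdG}. For Gaussian designs with $n$ and $p$ of the same order, the right choice of $\adj$ is given by the degrees of freedom of $\hb$ \cite{JM,BZ}. Li and Sur \cite{LS} found the right choice for designs $\X=\Qb^\top\Db\Ob$ in which $\Ob$ is Haar distributed and the spectrum is essentially arbitrary. Their main theorem, \cite[Theorem 3.1]{LS}, says that the entries of $\hb^u-\st$, divided by an estimated standard deviation, have an asymptotically standard normal empirical distribution.

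Their proof runs the vector approximate message passing (VAMP) algorithm \cite{RSF}. An induction on the number of iterations, known as state evolution, identifies the joint limit of the iterates and shows that their covariance matrix stays nonsingular. An analysis of that covariance shows that the iterates are Cauchy. Convexity then places them near $\hb$. VAMP also underlies the earlier work of Gerbelot, Abbara and Krzakala \cite{GAK} and the recent risk characterization of Tan, Yang and Rush \cite{TYR}. The survey \cite[Section 4.5.2]{survey} notes how few other tools are available for these designs.

In this paper we start from the Gaussian vector that ought to be the error of $\hb^u$, and we construct a Haar matrix for which it is. The argument has three parts.
\begin{itemize}
\item[(i)] We couple $\Ob$ with two exactly Gaussian vectors that nearly solve the optimality conditions (Proposition \ref{prop:coupling}). Each vector in the construction is an explicit coordinatewise function of independent inputs. The law of large numbers therefore takes the place of state evolution.
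\item[(ii)] The error of the coupling is governed by one scalar sequence. It decays geometrically, by the Poincar\'e inequality and a variance bound for bounded random variables. This takes the place of the Cauchy property and of the R-transform estimates behind it.
\item[(iii)] A single identity, \eqref{eq:q}, gives the existence, uniqueness and consistency of $\adj$ for large $p$, with no case analysis.
\end{itemize}

\subsection{Intuition via the ridge penalty}

Fix $\gamma>0$, and let $z$ be the error of \eqref{eq:debiased} when $\adj$ is replaced by $\gamma$. A change of variables from the VAMP literature turns the optimality condition for $\hb$ into the requirement that, for some $s\in\R^p$,
\begin{equation}\label{eq:system}
\Ob z=e+\Lambda s,\qquad \Ob F(z,\st)=s.
\end{equation}
Here $F$ acts coordinatewise and is determined by $h$, the coordinatewise multiplier $\Lambda$ is determined by the spectrum, and $e$ is a filtered copy of the noise; see \eqref{eq:FLe}. The parameters are tuned so that $\Lambda$ and $\partial_zF$ both have mean zero.

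For the ridge penalty $F(z,\st)=-\st$, and we can solve \eqref{eq:system} approximately by choosing $\Ob$ last. Draw a Gaussian vector $s$ of about the length of $\st$, and require $\Ob$ to carry the direction of $-\st$ to that of $s$. The vector $e+\Lambda s$ is now known, and it is nearly orthogonal to $s$ because $\Lambda$ is centered. Draw a Gaussian vector $z$ of about the same length as $e+\Lambda s$. It is nearly orthogonal to $\st$, so we may also require $\Ob$ to carry it close to $e+\Lambda s$. In both steps a known direction was matched with a uniformly random one. Hence $\Ob$, completed at random, is Haar distributed.

For a general penalty $F$ depends on $z$, and neither vector can be drawn first. We therefore reveal $z$ and $s$ in installments, as the endpoints of two Brownian motions. An installment of $z$ changes the conditional expectation of $F$, and we match this change with the next installment of $s$. That installment changes the conditional expectation of $e+\Lambda s$, and we match this change with the next installment of $z$. The increments on each side are asymptotically orthogonal, so the requirements on $\Ob$ do not conflict.

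\subsection{Relation to earlier work}

The estimator, the fixed-point equations and the variance estimate are those of \cite{LS}. So is the use of the variables in \eqref{eq:system}, which come from \cite{RSF,GAK}. Locating a minimizer by exhibiting a point with a small subgradient is the strategy of Bayati and Montanari \cite{BM}.

The coupling also has antecedents. Revealing a random matrix one direction at a time is Bolthausen's conditioning technique \cite{Bolt}, adapted to Haar matrices in \cite{RSF,Tak1}. Lemma \ref{lem:haar} is a form of Lu's Householder Dice \cite{Lu}, which generates a Haar matrix from Gaussian vectors as they are needed. For Gaussian matrices, Reeves \cite{Reeves} replaces the induction in state evolution by a coupling with an explicit comparison process. Orthogonal martingale increments are the basis of Montanari's incremental message passing \cite{Mon}, and nested covariances like those in \eqref{eq:cov} occur for Bayes-optimal long-memory algorithms \cite{Tak2,LHK}. What we add is the choice of the vectors to be matched, namely the increments of the Doob martingales of $F(z,\st)$ and of $e+\Lambda s$. We have not seen this choice used for penalized regression.

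\subsection{Organization}

Section \ref{sec:assume} lists the assumptions, and Section \ref{sec:main} states the theorem and the coupling. Section \ref{sec:disc} discusses the scope of the argument. Appendix \ref{app:prelim} proves the elementary lemmas, and Appendix \ref{app:proofs} proves the coupling and the theorem. No result of \cite{LS} is used.

\section{Assumptions and Preliminaries}\label{sec:assume}

Products and functions of vectors are taken coordinatewise. For $v\in\R^p$ we put $\av(v)=p^{-1}\sum_i v_i$ and $\nav{v}=p^{-1/2}\|v\|$. We write $v\approx v'$ if $\nav{v-v'}\to0$ almost surely as $p\to\infty$. Sans-serif letters denote limiting random variables, and $\Zs\sim N(0,1)$ is independent of all the others.

We write $(v^1,\dots,v^k)\toW(\Vs_1,\dots,\Vs_k)$ if the empirical law of the points $(v^1_i,\dots,v^k_i)$, $i\le p$, converges in Wasserstein-2 distance to the law of $(\Vs_1,\dots,\Vs_k)$. This is equivalent to weak convergence together with convergence of the second moment. It is also equivalent to convergence of the averages of all continuous functions of at most quadratic growth \cite[Definition 6.8 and Theorem 6.9]{Villani}. An almost sure limit of this kind is unchanged when $v^j$ is replaced by a vector $\approx v^j$.

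\subsection{Design matrix, signal and noise}

We consider one instance of the model for each $p$, with $n/p\to\delta\in(0,\infty)$. Nothing is assumed about the dependence between different instances.

\begin{Assumption}[Design]\label{A:design}
$\X=\Qb^\top\Db\Ob$, where $\Qb\in\R^{n\times n}$ is deterministic and orthogonal, $\Db\in\R^{n\times p}$ is deterministic and diagonal, and $\Ob$ is Haar distributed on the orthogonal group of $\R^p$. The vector $d=\Db^\top\mathbf 1_n\in\R^p$ satisfies $d\toW\Ds$ with $\E\Ds^2>0$, and $\limsup_p\max_id_i^2<\infty$.
\end{Assumption}

\begin{Assumption}[Signal and noise]\label{A:signal}
$\st$, $\varepsilon$ and $\Ob$ are independent, $\varepsilon\sim N(0,\sigma^2\Ib_n)$ with $\sigma^2>0$, and $\st\toW\Bs$ almost surely, where $\E\Bs^2<\infty$. The signal may be deterministic.
\end{Assumption}

Let $\xi\in\R^p$ consist of the first $\min(n,p)$ entries of $\Qb\varepsilon$, followed by $p-n$ fresh independent $N(0,\sigma^2)$ entries if $n<p$. Then $\xi\sim N(0,\sigma^2\Ib_p)$. Since $d_i=0$ for $i>n$, for any $\beta\in\R^p$ and $v=\Ob(\beta-\st)$ we have
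\begin{equation}\label{eq:rotate}
\Ob\X^\top(y-\X\beta)=d(\xi-dv),\qquad
\|y-\X\beta\|^2=\|\varepsilon\|^2-\|\xi\|^2+\|\xi-dv\|^2 .
\end{equation}

\subsection{Penalty function}

\begin{Assumption}[Penalty]\label{A:penalty}
$h:\R\to[0,\infty)$ is convex, nonconstant, and twice continuously differentiable outside a finite set $\mathfrak D$. We set $h''=+\infty$ on $\mathfrak D$, and $1/\infty=0$.
\end{Assumption}

\begin{Assumption}[Curvature]\label{A:curv}
There are $c_0,c_1\ge0$ with $c:=c_0+c_1>0$ such that $h(x)-c_0x^2/2$ is convex and $\min_id_i^2\ge c_1$ for all large $p$.
\end{Assumption}

Thus $\cL$ is $c$-strongly convex for large $p$, and $\hb$ exists and is unique. For $\gamma>0$ let $P=\operatorname{Prox}_{h/\gamma}$ be the proximal map. It is nondecreasing and $1$-Lipschitz, and it is characterized by
\begin{equation}\label{eq:prox}
b=P(x)\iff\gamma(x-b)\in\partial h(b).
\end{equation}
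By \eqref{eq:prox}, $P^{-1}(\mathfrak D)$ is a finite union of compact intervals, possibly degenerate. In its interior $P$ is locally constant and $h''\circ P=\infty$. On its complement the inverse function theorem applies to $b\mapsto b+h'(b)/\gamma$. Hence, outside a finite set,
\begin{equation}\label{eq:proxder}
h''\circ P:\R\to[c_0,\infty]\ \text{ is continuous}\qquad\text{and}\qquad P'=\frac{\gamma}{\gamma+h''\circ P}.
\end{equation}

\subsection{Fixed-point equation}

\begin{Assumption}[Fixed point]\label{A:fix}
There are $\gamma,\eta,\tau_*,\tau_{**}>0$ with $\nu:=\eta-\gamma>0$ such that
\begin{subequations}\label{eq:fp}
\begin{align}
\gamma/\eta&=\E P'(\Bs+\sqrt{\tau_*}\Zs),\label{eq:fpa}\\
\nu^2\tau_{**}&=\eta^2\,\E\big(P(\Bs+\sqrt{\tau_*}\Zs)-\Bs\big)^2-\gamma^2\tau_*,\label{eq:fpb}\\
1/\eta&=\E\,(\Ds^2+\nu)^{-1},\label{eq:fpc}\\
\gamma^2\tau_*&=\eta^2\,\E\frac{\sigma^2\Ds^2+\nu^2\tau_{**}}{(\Ds^2+\nu)^2}-\nu^2\tau_{**}.\label{eq:fpd}
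\end{align}
\end{subequations}
\end{Assumption}

Our $\gamma,\eta$ are the $\gamma_*,\eta_*$ of \cite{LS}, where \eqref{eq:fpc} is written in terms of the R-transform. We fix one solution and set $\rho(x)=\nu/(x^2+\nu)$. The last assumption is needed only when $\sigma^2$ is estimated.

\begin{Assumption}[Identifiable noise level]\label{A:noise}
$\delta\,\E[\Ds^2(1-\rho(\Ds)^2)]\ne\E\Ds^2\cdot\E[1-\rho(\Ds)^2]$.
\end{Assumption}

The functions in \eqref{eq:system} are
\begin{equation}\label{eq:FLe}
F(z,b)=\frac{\eta\,(P(b+z)-b)-\gamma z}{\nu},\qquad
\Lambda(d)=\frac\nu\gamma\Big(\frac{\eta}{d^2+\nu}-1\Big),\qquad
e(d,\xi)=\frac{\eta\,d\,\xi}{\gamma(d^2+\nu)}.
\end{equation}
The function $F$ is Lipschitz, and $F'$ denotes its derivative in $z$. Let $\Xi\sim N(0,\sigma^2)$ be independent of $\Ds$, and put $\kappa=\E\Lambda(\Ds)^2$. The coupling uses \eqref{eq:fp} only through the following lemma, proved in Appendix \ref{app:moments}.

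\begin{Lemma}[Moments]\label{lem:moments}
Under Assumptions \ref{A:design}--\ref{A:fix}, with $\Fs=F(\sqrt{\tau_*}\Zs,\Bs)$ and $\Fs'=F'(\sqrt{\tau_*}\Zs,\Bs)$:
\begin{itemize}
\item[(a)] $\E\Fs'=0$, \ $\E\Fs^2=\tau_{**}$, \ and \ $\E(\Fs')^2\le\gamma/\nu$;
\item[(b)] $\E\Lambda(\Ds)=0$, \ $\E e(\Ds,\Xi)^2+\kappa\tau_{**}=\tau_*$, \ and \ $\kappa<\nu/\gamma$.
\end{itemize}
\end{Lemma}

\section{Spectrum-Aware Debiasing}\label{sec:main}

\subsection{The procedure}

\begin{Definition}[The estimators of \cite{LS}]\label{def:est}
For $x>0$ let
\begin{equation}\label{eq:Phi}
m_p(x)=\frac1p\sum_{j=1}^p\frac1{x+h''(\hb_j)},\qquad
\Phi_p(x)=\frac1p\sum_{i=1}^p\frac{1}{1+(d_i^2-x)\,m_p(x)}.
\end{equation}
Let $\adj$ be the positive solution of $\Phi_p(x)=1$, and define $\hb^u$ by \eqref{eq:debiased}. Put $\hat\eta=1/m_p(\adj)$, $\hat\nu=\hat\eta-\adj$ and $\hat\rho=\hat\nu/(d^2+\hat\nu)\in\R^p$. Let $(\hat\tau_{**},\hat\sigma^2)$ solve the linear system
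\begin{equation}\label{eq:linsys}
\begin{aligned}
p^{-1}\|y-\X(\hb-\hat g/\hat\nu)\|^2&=\hat\tau_{**}\av(d^2)+\hat\sigma^2\,n/p,\\
p^{-1}\|y-\X\hb\|^2&=\hat\tau_{**}\av(d^2\hat\rho^2)+\hat\sigma^2\big(n/p-1+\av(\hat\rho^2)\big).
\end{aligned}
\end{equation}
If $\sigma^2$ is known, set $\hat\sigma^2=\sigma^2$ and use only the first equation. Finally, let
\begin{equation}\label{eq:tauhat}
\hat\tau_*=\adj^{-2}\bigg[\hat\eta^2\av\bigg(\frac{\hat\sigma^2d^2+\hat\nu^2\hat\tau_{**}}{(d^2+\hat\nu)^2}\bigg)-\hat\nu^2\hat\tau_{**}\bigg].
\end{equation}
\end{Definition}

Solving \eqref{eq:linsys} gives the closed forms for $\hat\tau_{**}$ and $\hat\sigma^2$ in \cite{LS}. The formula there for $\hat\tau_*$ is \eqref{eq:tauhat}, because $\hat\eta^2-(d_i^2+\hat\nu)^2=(\adj-d_i^2)(d_i^2-\adj+2\hat\eta)$.

\subsection{Asymptotic normality}

\begin{Theorem}[Li and Sur]\label{thm:main}
Let Assumptions \ref{A:design}--\ref{A:fix} hold, and also Assumption \ref{A:noise} if $\sigma^2$ is estimated. Almost surely, the quantities in Definition \ref{def:est} exist and are unique for all large $p$,
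\[
(\adj,\hat\eta,\hat\tau_*,\hat\tau_{**},\hat\sigma^2)\to(\gamma,\eta,\tau_*,\tau_{**},\sigma^2),
\]
and
\[
\hat\tau_*^{-1/2}(\hb^u-\st)\toW N(0,1).
\]
More precisely, $\big(\hat\tau_*^{-1/2}(\hb^u-\st),\,\st\big)\toW(\Zs,\Bs)$.
\end{Theorem}

Our hypotheses are Assumptions 1--5 and 7 of \cite{LS}. Their Assumption 6 serves to guarantee that a fixed point exists, and we do not use it.

\subsection{The Gaussian coupling}

Theorem \ref{thm:main} rests on the following approximate solution of \eqref{eq:system}.

\begin{Proposition}[Gaussian coupling]\label{prop:coupling}
Let Assumptions \ref{A:design}--\ref{A:fix} hold. On an extension of the probability space there are, for each $p$, a vector $z\sim N(0,\tau_*\Ib_p)$ independent of $\st$ and a vector $s\sim N(0,\tau_{**}\Ib_p)$ independent of $\xi$ such that
\[
\Ob z\approx e(d,\xi)+\Lambda(d)s,\qquad \Ob F(z,\st)\approx s .
\]
\end{Proposition}

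We prove this in Appendix \ref{app:A}. Appendices \ref{app:B} and \ref{app:C} then show that $\hb^u-\st\approx z$.

\begin{Remark}[Comparison with \cite{LS}]
Both proofs are sequential, and both converge because $\kappa\,\E(\Fs')^2<1$. The difference lies in the vectors to which $\Ob$ is applied. A VAMP iterate is a nonlinear function of earlier products with $\Ob$. Its limit is not known until the limit of its predecessors has been found, which is why an induction is needed. Our vectors are all defined before $\Ob$ is, so their limits are immediate. Their limiting Gram matrix is diagonal, so no nonsingularity has to be proved.
\end{Remark}

\section{Discussion}\label{sec:disc}

The coupling and the approximation of $\hb$ in Appendix \ref{app:B} use the penalty only through its convexity. The second derivative enters in the analysis of $\adj$, whose definition involves it. As in Theorem 3.1 of \cite{LS}, the existence of a fixed point is a hypothesis.

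We have not treated the extensions in the supplement of \cite{LS}. The universality theorem there concerns matrices without exact rotational invariance, to which Lemma \ref{lem:haar} does not apply. For the Lasso with $p>n$, the bound \eqref{eq:strong} has to be replaced by a restricted version. It would be interesting to know whether the coupling shortens that argument as well.

\appendix

\section{Preliminaries}\label{app:prelim}

We use two standard facts about a Lipschitz function $\phi$ of $\Gs\sim N(0,t)$. They are Gaussian integration by parts and the Poincar\'e inequality (\cite[Theorem 3.20]{BLM}, extended to Lipschitz functions by smoothing):
\[
\E[\Gs\,\phi(\Gs)]=t\,\E\phi'(\Gs),\qquad \operatorname{Var}\phi(\Gs)\le t\,\E\phi'(\Gs)^2.
\]

\subsection{A law of large numbers}

\begin{Lemma}\label{lem:lln}
Let $v\in\R^p$ satisfy $v\toW\Us$ almost surely. For each $p$, let $G\in\R^{p\times k}$ be independent of $v$, with i.i.d.\ rows distributed as a fixed centered Gaussian vector $\Gs$. Then $(v,G)\toW(\Us,\Gs)$ almost surely, with $\Gs$ independent of $\Us$. This holds whatever the dependence between different values of $p$.
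\end{Lemma}

\begin{proof}
Let $\phi$ be bounded and continuous. Then so is $\bar\phi(x)=\E\phi(x,\Gs)$. Hoeffding's inequality, applied given $v$, and the Borel--Cantelli lemma show that $p^{-1}\sum_i[\phi(v_i,G_i)-\bar\phi(v_i)]\to0$ almost surely. A countable convergence-determining family of such $\phi$ gives weak convergence. The second moment of $v$ converges by hypothesis. That of each column of $G$ converges by the chi-square tail bound and Borel--Cantelli.
\end{proof}

We apply the lemma with $v=\st$ and with $v=d$. Since $d$ is uniformly bounded, in the second case a test function needs quadratic growth only in the Gaussian arguments.

\subsection{Building a Haar matrix from Gaussian vectors}

In the Gram--Schmidt procedure below, a vector that lies in the span of the directions already produced is replaced by the first standard basis vector that does not.

\begin{Lemma}\label{lem:haar}
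Let $m<p$, let $\cF_0\subset\dots\subset\cF_m$ be $\sigma$-fields, and let $L\subset\{1,\dots,m\}$. For each $l\in L$ let $a_l,b_l\in\R^p$ be $\cF_l$-measurable. Suppose that one of the two is $\cF_{l-1}$-measurable, and that the other is independent of $\cF_{l-1}$ with law $N(0,\lambda_l\Ib_p)$, $\lambda_l>0$. Let $(\hat a_l)_{l\in L}$ and $(\hat b_l)_{l\in L}$ be the Gram--Schmidt orthonormalizations of the two sequences. Then, on an extension of the probability space, there is a Haar matrix $\Ob$ independent of $\cF_0$ with $\Ob\hat a_l=\hat b_l$ for all $l\in L$.
\end{Lemma}

\begin{proof}
For $0\le l\le m$, let $S_l$ be the set of orthogonal matrices that map $\hat a_i$ to $\hat b_i$ for all $i\in L$ with $i\le l$. Let $K_l$ be the group of orthogonal matrices that fix these $\hat b_i$. The set $S_l$ is a single orbit of $K_l$ under left multiplication, so it carries a unique $K_l$-invariant probability measure $\mu_l$. This measure is $\cF_l$-measurable, and $\mu_0$ is Haar measure. We claim that
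\[
\E[\mu_l\mid\cF_{l-1}]=\mu_{l-1}.
\]
This is clear if $l\notin L$. Let $l\in L$. Transposition exchanges the roles of the two sequences, so we may assume that $b_l$ is the Gaussian vector. Condition on $\cF_{l-1}$, which determines $\hat a_l$, and take $\Ub\in K_{l-1}$. Left multiplication by $\Ub$ turns $\mu_l$ into the measure defined with $\Ub\hat b_l$ in place of $\hat b_l$. These two vectors have the same conditional law, by the rotational invariance of $b_l$. Hence $\E[\mu_l\mid\cF_{l-1}]$ is a $K_{l-1}$-invariant probability measure on $S_{l-1}$, which proves the claim.

Now draw $\Ob$ from $\mu_m$. Its conditional law given $\cF_0$ is $\E[\mu_m\mid\cF_0]=\mu_0$.
\end{proof}

\subsection{Moments at the fixed point}\label{app:moments}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We have $\nu\Fs'=\eta P'(\Bs+\sqrt{\tau_*}\Zs)-\gamma$, so \eqref{eq:fpa} gives $\E\Fs'=0$. Put $\Ys=P(\Bs+\sqrt{\tau_*}\Zs)-\Bs$. Integration by parts and \eqref{eq:fpa} give $\E[\sqrt{\tau_*}\Zs\Ys]=\tau_*\gamma/\eta$. By \eqref{eq:fpb},
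\[
\nu^2\E\Fs^2=\E(\eta\Ys-\gamma\sqrt{\tau_*}\Zs)^2=\eta^2\E\Ys^2-\gamma^2\tau_*=\nu^2\tau_{**}.
\]
Equation \eqref{eq:fpc} says that $\E\Lambda(\Ds)=0$. It also gives $\gamma^2\kappa=\nu^2\big(\eta^2\,\E(\Ds^2+\nu)^{-2}-1\big)$, and with this \eqref{eq:fpd} becomes $\tau_*=\E e(\Ds,\Xi)^2+\kappa\tau_{**}$.

For the inequalities we use the Bhatia--Davis bound \cite{BD}: a centered variable $\Us$ with values in $[-a,1]$ satisfies
\[
a-\E\Us^2=\E[(1-\Us)(\Us+a)]\ge0.
\]
Apply it to $\Fs'\in[-\gamma/\nu,1]$ and to $\Lambda(\Ds)\in(-\nu/\gamma,1]$. The second inequality is strict, because $\Lambda(\Ds)<1$ on the event $\Ds\ne0$, which has positive probability.
\end{proof}

\section{Proofs for Spectrum-Aware Debiasing}\label{app:proofs}

Assumptions \ref{A:design}--\ref{A:fix} are in force throughout. We abbreviate the vectors $e(d,\xi)$, $\Lambda(d)$ and $\rho(d)$ to $e$, $\Lambda$ and $\rho$.

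\subsection{Result A: The Gaussian coupling}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
\emph{Step 1: Two clocks.} Let $\Ws$ and $\Vs$ be standard Brownian motions, with $\Ws,\Vs,\Bs,\Ds,\Xi$ independent. Realize $\Fs$ as $F(\Ws_{\tau_*},\Bs)$. Starting from $u_0=0$, define for $j\ge1$
\begin{equation}\label{eq:clocks}
\Ns_j=e(\Ds,\Xi)+\Lambda(\Ds)\Vs_{u_{j-1}},\qquad t_j=\E\Ns_j^2,\qquad
\Ms_j=\E[\Fs\mid\Bs,\Ws_{t_j}],\qquad u_j=\E\Ms_j^2 .
\end{equation}
By Lemma \ref{lem:moments}(b),
\begin{equation}\label{eq:gap}
\tau_*-t_j=\kappa(\tau_{**}-u_{j-1}).
\end{equation}
By the Markov property, $\E[\Fs\mid\Bs,\Ws_t]$ is a martingale in $t\in[0,\tau_*]$. Its second moment is therefore nondecreasing and at most $\E\Fs^2=\tau_{**}$. It follows inductively that $(t_j)$ is nondecreasing in $[0,\tau_*]$ and $(u_j)$ is nondecreasing in $[0,\tau_{**}]$. Apply the Poincar\'e inequality to the increment $\Ws_{\tau_*}-\Ws_{t_j}$, given $(\Bs,\Ws_{t_j})$. With \eqref{eq:gap} and Lemma \ref{lem:moments}(a), this gives
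\[
\tau_{**}-u_j=\E(\Fs-\Ms_j)^2\le(\tau_*-t_j)\,\E(\Fs')^2\le\frac{\kappa\gamma}{\nu}\,(\tau_{**}-u_{j-1}).
\]
Since $\kappa\gamma/\nu<1$, we conclude that $u_j\to\tau_{**}$ and $t_j\to\tau_*$.

The clocks were chosen so that, for all $i,j\ge1$,
\begin{equation}\label{eq:cov}
\E\Ws_{t_i}\Ws_{t_j}=\E\Ns_i\Ns_j=t_{i\wedge j},\qquad
\E\Ms_i\Ms_j=\E\Vs_{u_i}\Vs_{u_j}=u_{i\wedge j},\qquad
\E\Ws_{t_i}\Ms_j=\E\Ns_i\Vs_{u_j}=0 .
\end{equation}
The first two identities hold because all four sequences are martingales. For the third, integration by parts gives $\E\Ws_{t_i}\Ms_j=\E\Ws_{t_{i\wedge j}}\Fs=t_{i\wedge j}\,\E\Fs'=0$, while $\E\Ns_i\Vs_{u_j}=u_{(i-1)\wedge j}\,\E\Lambda(\Ds)=0$.

\medskip
\emph{Step 2: The matrix.} Fix $k\ge1$ and let $p>2k$. Let $W$ and $V$ be standard Brownian motions in $\R^p$, independent of each other and of $\cF_0=\sigma(\st,\varepsilon,\xi)$. Define the vector versions of \eqref{eq:clocks},
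\[
N_j=e+\Lambda V_{u_{j-1}},\qquad M_j=F_j(W_{t_j},\st),\qquad\text{where } F_j(x,b)=\E F(x+\sqrt{\tau_*-t_j}\,\Zs,\,b).
\]
Each $F_j$ is Lipschitz. Put $t_0=0$ and $M_0=N_0=0$. For $1\le j\le k$ let
\begin{align*}
a_{2j-1}&=W_{t_j}-W_{t_{j-1}},& b_{2j-1}&=N_j-N_{j-1},& \lambda_{2j-1}&=t_j-t_{j-1},\\
a_{2j}&=M_j-M_{j-1},& b_{2j}&=V_{u_j}-V_{u_{j-1}},& \lambda_{2j}&=u_j-u_{j-1}.
\end{align*}
Let $\cF_l$ be generated by $\cF_0$ and the first $l$ pairs. In pair $l$, the Brownian increment has law $N(0,\lambda_l\Ib_p)$ and is independent of $\cF_{l-1}$, and the other vector is $\cF_{l-1}$-measurable. Lemma \ref{lem:haar}, with $L=\{l\le 2k:\lambda_l>0\}$, gives a Haar matrix $\Ob$ independent of $\cF_0$ such that $\Ob\hat a_l=\hat b_l$ for $l\in L$.

The resulting $(\st,\varepsilon,\xi,\Ob)$ has the law prescribed by the model. We may therefore take it to be the given data, by sampling $(W,V)$ from its conditional law given these four variables, separately for each $k$ and $p$. Lemma \ref{lem:lln} is insensitive to the dependence across $p$ that this creates.

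\medskip
\emph{Step 3: The error for fixed $k$.} By Lemma \ref{lem:lln} and \eqref{eq:cov}, both $\av(a_la_{l'})$ and $\av(b_lb_{l'})$ converge almost surely to $\lambda_l\mathbf 1_{\{l=l'\}}$. For $l\in L$, the Gram--Schmidt procedure thus amounts asymptotically to a rescaling: $a_l\approx\sqrt{p\lambda_l}\,\hat a_l$ and $b_l\approx\sqrt{p\lambda_l}\,\hat b_l$. For $l\notin L$ we have $a_l\approx0\approx b_l$. In both cases $\Ob a_l\approx b_l$. Summing over odd $l$ and over even $l$ gives
\[
\Ob W_{t_k}\approx N_k,\qquad \Ob M_k\approx V_{u_k}.
\]
Set $z=W_{\tau_*}$ and $s=V_{\tau_{**}}$. These have the required laws and independence properties. By Lemma \ref{lem:lln} and \eqref{eq:gap}, almost surely,
\begin{align*}
\nav{z-W_{t_k}}^2\ \text{ and }\ \nav{e+\Lambda s-N_k}^2\ &\text{ both tend to }\ \tau_*-t_k,\\
\nav{F(z,\st)-M_k}^2\ \text{ and }\ \nav{s-V_{u_k}}^2\ &\text{ both tend to }\ \tau_{**}-u_k .
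\end{align*}
Hence $\Delta_k(p):=\nav{\Ob z-e-\Lambda s}+\nav{\Ob F(z,\st)-s}$ satisfies, almost surely,
\[
\limsup_{p\to\infty}\Delta_k(p)\le\theta_k:=2\sqrt{\tau_*-t_k}+2\sqrt{\tau_{**}-u_k}.
\]

\emph{Step 4: Letting $k$ grow.} By Step 1, $\theta_k\to0$. Choose an increasing sequence $p_k>2k$ with $\PP\big(\sup_{p\ge p_k}\Delta_k(p)>\theta_k+1/k\big)\le2^{-k}$. For $p_k\le p<p_{k+1}$, take $(z,s)$ from the $k$th construction; for $p<p_1$ take any independent vectors with the required laws. By Borel--Cantelli, the error tends to zero almost surely.
\end{proof}

\subsection{Result B: Distributional characterization}\label{app:B}

\begin{Proposition}\label{prop:char}
Let $z,s$ be as in Proposition \ref{prop:coupling}. Then $\nav{\hat g}$ is almost surely bounded, and
\begin{equation}\label{eq:char}
\hb+\hat g/\gamma\approx\st+z,\qquad
\Ob(\hb-\hat g/\nu-\st)\approx s,\qquad
\xi-d\,\Ob(\hb-\st)\approx\rho\,(\xi-ds).
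\end{equation}
\end{Proposition}

\begin{proof}
Put $f=F(z,\st)$, $b=P(\st+z)$ and $g=\gamma(\st+z-b)$. By \eqref{eq:prox}, $g_i\in\partial h(b_i)$ for every $i$, so $\zeta=g-\X^\top(y-\X b)$ is a subgradient of $\cL$ at $b$. The definition of $F$ gives
\begin{equation}\label{eq:bg}
\eta\,(b-\st)=\gamma z+\nu f,\qquad \eta\,g=\gamma\nu\,(z-f).
\end{equation}
By \eqref{eq:rotate}, \eqref{eq:bg} and \eqref{eq:FLe},
\[
\eta\,\Ob\zeta=\gamma(d^2+\nu)\,\Ob z+\nu(d^2-\gamma)\,\Ob f-\eta\,d\,\xi
=\gamma(d^2+\nu)\,\big(\Ob z-e-\Lambda\,\Ob f\big).
\]
Since $d$ and $\Lambda$ are bounded, Proposition \ref{prop:coupling} gives $\zeta\approx0$. For large $p$ the function $\cL$ is $c$-strongly convex, and $0\in\partial\cL(\hb)$. Hence $c\|b-\hb\|^2\le\zeta^\top(b-\hb)$, and so
\begin{equation}\label{eq:strong}
c\,\|b-\hb\|\le\|\zeta\|.
\end{equation}
Thus $\hb\approx b$. Since $\|\X\|_{\mathrm{op}}$ is bounded, also $\hat g=g-\zeta+\X^\top\X(b-\hb)\approx g$.

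By \eqref{eq:bg} and Lemma \ref{lem:lln}, $\nav{g}$ is almost surely bounded. The first two relations in \eqref{eq:char} follow from $b+g/\gamma=\st+z$ and $b-g/\nu-\st=f$. The third follows from
\[
\Ob(\hb-\st)\approx\frac{\gamma(e+\Lambda s)+\nu s}{\eta}=\frac{d\,\xi+\nu s}{d^2+\nu}.\qedhere
\]
\end{proof}

\subsection{Result C: Consistent estimation}\label{app:C}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All limits below are almost sure, and $p$ is large.

\medskip
\emph{Step 1: The adjustment.} Let $r=\hb+\hat g/\gamma$. By Proposition \ref{prop:char} and Lemma \ref{lem:lln}, $r\toW\Bs+\sqrt{\tau_*}\Zs$, and this limit has no atoms. Optimality of $\hb$ means that $\hat g_j\in\partial h(\hb_j)$ for all $j$, so $\hb=P(r)$ exactly. By \eqref{eq:proxder}, for each $x>0$ the function $1/(x+h''\circ P)$ is bounded and continuous outside a finite set. Therefore
\[
m_p(x)\to m(x):=\E\frac1{x+\Hs}\quad\text{for all }x>0,\qquad\text{where }\Hs=h''\big(P(\Bs+\sqrt{\tau_*}\Zs)\big).
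\]
By \eqref{eq:proxder} and \eqref{eq:fpa}, $m(\gamma)=1/\eta>0$. In particular $\PP(\Hs<\infty)>0$, and $h''(\hb_j)<\infty$ for some $j$.

The denominators in \eqref{eq:Phi} and their limits can be written as
\begin{equation}\label{eq:q}
1+(t-x)\,m_p(x)=\frac1p\sum_{j=1}^p\frac{t+h''(\hb_j)}{x+h''(\hb_j)},\qquad
1+(t-x)\,m(x)=\E\,\frac{t+\Hs}{x+\Hs},
\end{equation}
where $\infty/\infty=1$. For $t\ge c_1$ each numerator is at least $c$. Both expressions are then at least $c/(x+c)$, and they are continuous and strictly decreasing in $x>0$. Consequently $\Phi_p$ and
\[
\Phi(x):=\E\,\frac{1}{1+(\Ds^2-x)\,m(x)}
\]
are finite, continuous and strictly increasing on $(0,\infty)$. The same lower bound, with $m_p\to m$ and $d\toW\Ds$, gives $\Phi_p(x)\to\Phi(x)$ for every $x>0$.

By \eqref{eq:fpc}, $\Phi(\gamma)=\E[\eta/(\Ds^2+\nu)]=1$. So for each $\epsilon\in(0,\gamma)$ we eventually have $\Phi_p(\gamma-\epsilon)<1<\Phi_p(\gamma+\epsilon)$. It follows that $\adj$ exists, is unique, and tends to $\gamma$. Since $|m_p(x)-m_p(\gamma)|\le|x-\gamma|/(x\gamma)$, we also get $\hat\eta\to\eta$ and $\hat\nu\to\nu>0$.

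\medskip
\emph{Step 2: The variance.} Since $\nav{\hat g}$ is bounded, \eqref{eq:char} remains true with $\adj$ and $\hat\nu$ in place of $\gamma$ and $\nu$ in its first two relations. In particular,
\begin{equation}\label{eq:final}
\hb^u-\st\approx z .
\end{equation}
The chi-square tail bound gives $p^{-1}(\|\varepsilon\|^2-\|\xi\|^2)\to(\delta-1)\sigma^2$. Insert the second and third relations of \eqref{eq:char} into \eqref{eq:rotate}, and apply Lemma \ref{lem:lln} to $(d,\xi,s)$. This gives
\begin{align*}
p^{-1}\|y-\X(\hb-\hat g/\hat\nu)\|^2&\to\tau_{**}\,\E\Ds^2+\sigma^2\delta,\\
p^{-1}\|y-\X\hb\|^2&\to\tau_{**}\,\E[\Ds^2\rho(\Ds)^2]+\sigma^2\big(\delta-1+\E\rho(\Ds)^2\big).
\end{align*}
Because $d$ is bounded and $\hat\nu\to\nu>0$, the coefficients of the system \eqref{eq:linsys} converge to the coefficients of $(\tau_{**},\sigma^2)$ in this display. The limiting matrix has determinant
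\[
\delta\,\E[\Ds^2(1-\rho(\Ds)^2)]-\E\Ds^2\cdot\E[1-\rho(\Ds)^2],
\]
which is nonzero by Assumption \ref{A:noise}. Hence \eqref{eq:linsys} has a unique solution, and $(\hat\tau_{**},\hat\sigma^2)\to(\tau_{**},\sigma^2)$. If $\sigma^2$ is known, the first equation and $\E\Ds^2>0$ suffice. Comparing \eqref{eq:tauhat} with \eqref{eq:fpd} now gives $\hat\tau_*\to\tau_*>0$.

\medskip
\emph{Step 3: Conclusion.} By \eqref{eq:final} and Step 2, $\hat\tau_*^{-1/2}(\hb^u-\st)\approx z/\sqrt{\tau_*}$. This is a standard Gaussian vector independent of $\st$, so Lemma \ref{lem:lln} gives $\big(\hat\tau_*^{-1/2}(\hb^u-\st),\st\big)\toW(\Zs,\Bs)$. The conclusions involve only the original data, so they hold almost surely on the original probability space.
\end{proof}

\end{document}
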